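\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \sl}{\par\medskip}
\newcommand{\pf}{\noindent{\sl Proof: }}
\newcommand{\QED}{\ {\bf Q.E.D.}\par\medskip}

\title{Two Frequency Locking Regions of the Standard Family\\ are Alike Only by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_{p/q}$ be the set of maps $x\mapsto x+a+\frac b{2\pi}\sin(2\pi x)$ all of whose orbits have rotation number $p/q$. Epstein, Keen and Tresser conjectured that any two regions $R_{p/q}$ and $R_{p'/q'}$ are related by a homeomorphism preserving the conjugacy class of the return map. We prove that this happens only when $p'/q'\equiv\pm p/q \pmod 1$. The reason is a general rigidity theorem for families of multimodal maps: a continuous correspondence of parameters that preserves kneading data forces smooth conjugacies and, for analytic families, analytic conjugacies over an open set of parameters.
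\end{abstract}

\section{Introduction}

A periodically forced oscillator tends to lock onto a rational multiple of the forcing frequency. Under strong forcing, its motion can go through period doublings and become chaotic while the mean frequency stays locked. In the standard family of circle maps, which is the usual model, the locked parameters form one region $R_{p/q}$ for each rational number. Pictures of the bifurcations inside these regions all look the same, and for a good reason: in each region the $q$-th iterate restricts to a bimodal interval map, whose two critical values are moved by the two parameters \cite{Bo,MaT}. Other patterns, such as Milnor's swallows \cite{Mi}, recur in the same way in many two-parameter families.

With one critical point, such a resemblance is a theorem: the windows of the quadratic family are homeomorphic copies of the whole family \cite{DH}. Epstein, Keen and Tresser \cite{EKT} determined the shape of the regions $R_{p/q}$, and conjectured that these too are all copies of one another. This was known for some piecewise affine families \cite{UTGC}.

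We show that the conjecture fails for every pair of regions not related by an evident symmetry. The cause is not special to the standard family. With two critical points, a bifurcation diagram labelled by combinatorial data remembers the smooth structure of the maps. In particular, the swallows of the real cubic family are not copies of their prototype.

The mechanism is as follows. When a saddle-node has just disappeared, orbits drift slowly through the gap it leaves. If two critical orbits do so, the time lag between them survives the passage. The pair then acts as a rigid ruler, comparing positions at two different places. We put one end of the ruler at a preimage of the saddle-node, where precritical points are spaced harmonically. We put the other end at a preimage of a repelling point, where they are spaced geometrically. Only a differentiable correspondence can respect the way these two scales interlace.

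The statements, and their relation to earlier work, are in \S2. The general rigidity theorem is proved in \S3 by real methods, and we check there that it applies to every $R_{p/q}$. In \S4 we continue the conjugacy it provides to the complex plane and show that it is affine.

\section{Definitions and statement of the results}

For $(a,b)\in\R\times\R^+$ let
$$F_{a,b}(x)=x+a+\frac b{2\pi}\sin(2\pi x).$$
For $p/q$ in lowest terms, $R_{p/q}$ is the set of parameters for which the rotation interval of $F_{a,b}$ is $\{p/q\}$. By Theorem A of \cite{EKT}, it is a lens bounded by two Lipschitz graphs $a=a_-(b)$ and $a=a_+(b)$. They meet at $b=0$ and at one other point, the {\em tip}, where $b=b_*>1$.

Let $F\in R_{p/q}$ with $b>1$. A distinguished periodic orbit (\cite[Lemma 3.6.2]{EKT}; see \S3.6) cuts the circle into $q$ arcs, which are permuted cyclically. One of them contains both critical points. The {\em return map} of $F$ is the restriction of $F^q-p$ to a lift of one of the arcs. It is bimodal, and up to analytic conjugacy it does not depend on the arc. For $b\le1$ return maps are monotone. The first conjecture in \S5 of \cite{EKT} asks for a homeomorphism $R_{p/q}\to R_{p'/q'}$, for any two rationals, under which corresponding return maps are topologically conjugate.

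We shall use less than conjugacy. Let $\cS$ be the class of $C^\infty$ maps $f:[0,1]\to[0,1]$ such that $f(0)=0$, $f(1)\in\{0,1\}$, all critical points are non-degenerate and interior, and the Schwarzian derivative is negative away from them. Maps of other intervals are rescaled affinely. Write $c_1<\dots<c_m$ for the critical points, $v_i=f(c_i)$ for the critical values, and $L_0,\dots,L_m$ for the closed laps. The {\em itinerary} of a point records, for each iterate, the critical point or else the lap where it lies. Two maps have the same {\em kneading data} if they have the same number of critical points and corresponding critical points have the same itinerary. Topologically conjugate return maps have the same kneading data, up to the reflection $x\mapsto1-x$.

\begin{claim}{Theorem A}
Let $H$ be a continuous map from a neighborhood of the tip in $R_{p/q}$ to $R_{p'/q'}$. Suppose that for each $F$ the return maps of $F$ and $H(F)$ have the same kneading data, up to reflection. Then $p'/q'\equiv\pm p/q\pmod 1$.
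\end{claim}

Conversely, if $p'/q'=\pm p/q+j$ with $j\in\Z$, then $(a,b)\mapsto(\pm a+j,b)$ is a homeomorphism of the required kind. So the conjecture holds for these pairs and for no others.

A {\em family} is a map $\lambda\mapsto f_\lambda\in\cS$ on a metric space $\Lambda$, continuous in the $C^2$ topology. It is {\em analytic} if $\Lambda$ is a compact semianalytic subset of some $\R^\nu$ and $f_\lambda(x)$ is real analytic near $\Lambda\times[0,1]$. When $m\ge2$, we put $u_1=1-v_1$ and $u_2=v_2$, and call $(v_2,v_1)$ the {\em core}.

\begin{claim}{Definition}
A family {\em unfolds a corner} at $\lambda_0$ if
\begin{itemize}
\item $f_{\lambda_0}$ has $m\ge2$ critical points, its critical values lie in $\{0,1\}$, and its derivative exceeds $1$ at each fixed endpoint;
\item every neighborhood of $\lambda_0$ contains a continuous image of a square, with $u_1=0$ on the bottom side, $u_1>0$ on the top, $u_2=0$ on the left and $u_2>0$ on the right.
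\end{itemize}
A {\em matching} into a second family $(g_\mu)_{\mu\in M}$ is a continuous map $H$ from a neighborhood of $\lambda_0$ to $M$ such that $f_\lambda$ and $g_{H(\lambda)}$ always have the same kneading data.
\end{claim}

The return maps of $R_{p/q}$ unfold a corner at the tip (Lemma 3.6.2). The polynomials of degree $m+1\ge3$ in $\cS$ with $m$ critical points unfold one at the Chebyshev polynomial, because the critical values are coordinates on this family \cite[\S II.4]{MS}. A third example is the prototype swallow $Q_{a_1}\circ Q_{a_2}$, where $Q_a(x)=4ax(1-x)$. There $u_1=1-a_1$ and $u_2=4a_1a_2(1-a_2)$.

A point is {\em precritical} if its orbit contains a critical point. Maps with the same kneading data have a canonical correspondence between their precritical points. We say that $f$ and $g$ are {\em analytically conjugate on their cores} if some increasing analytic diffeomorphism $h$ between the cores satisfies $h\circ f=g\circ h$ wherever both sides are defined.

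\begin{claim}{Theorem B (Rigidity)}
Suppose that $(f_\lambda)$ unfolds a corner at $\lambda_0$ and has a matching $H$ into $(g_\mu)$.
\begin{enumerate}
\item There are parameters $\lambda$, arbitrarily near $\lambda_0$ and with $u_1,u_2>0$, at which the correspondence between the precritical points in the cores of $f_\lambda$ and $g_{H(\lambda)}$ extends to a $C^\infty$ diffeomorphism of the cores. If the two maps are analytic, it is an analytic conjugacy on the cores.
\item If both families are analytic and $\Lambda\subset\R^2$, then every neighborhood of $\lambda_0$ contains a non-empty open set $U\subset\R^2$ with an analytic map $\widehat H:U\to M$ such that $f_\lambda$ and $g_{\widehat H(\lambda)}$ are analytically conjugate on their cores for all $\lambda\in U$.
\end{enumerate}
\end{claim}

The map $H$ need not be injective or differentiable, and no transversality is assumed of either family.

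\begin{claim}{Corollary C}
Suppose that a family of polynomials of degree $m+1$, with $m$ critical points in $(0,1)$, unfolds a corner and has a matching into a family of polynomials of degree $\Delta$. Then $\Delta=m+1$.
\end{claim}

A return map of period $q\geq 2$ of a cubic polynomial has degree $3^q\ge9$. So no bimodal window of period $q\ge2$ in the real cubic family is a homeomorphic copy of that family, and no swallow in it is a copy of the prototype, if copies are to preserve kneading data. The same holds for polynomials of higher degree with real simple critical points.

\begin{claim}{Corollary D}
Let $(f_\lambda)$, $\lambda\in\Lambda\subset\R^\nu$, be $C^\infty$ in $(\lambda,x)$ and unfold a corner at $\lambda_0$. There are families defined near $\lambda_0$, arbitrarily $C^\infty$-close to $(f_\lambda)$, into which it has no matching.
\end{claim}

Thus no such family is structurally stable, however many parameters it has, and even if conjugacies are not required to depend continuously on the parameter.

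\medskip\noindent{\bf Remark:}
The closest earlier results concern straightening maps in complex dynamics. Douady and Hubbard \cite{DH} gave an example of a discontinuous one. Epstein (in a manuscript described in \cite{In1}) and Inou \cite{In1} proved discontinuity for families of complex polynomials. We owe to them the plan of passing from continuity at a parabolic point with two critical orbits to an analytic conjugacy, and from there to a global one. Their arguments use complex perturbations and hybrid conjugacies, which already carry conformal information. Inou asked what happens in real families. Inou and Mukherjee \cite{IM} treated the tricorn-like sets of real cubics, whose critical points are not real. In our setting all critical points and all perturbations are real, and only the order of points on the line is given.

Moduli of stability go back to Palis \cite{Pa}. Newhouse, Palis and Takens \cite{NPT} found them at saddle-nodes, for conjugacies that vary continuously with the parameter. Saddle-nodes were used in \cite{FT,BvS} to produce level sets of entropy that are not locally connected. For the instability of families of planar vector fields and of circle diffeomorphisms, see \cite{IKS,Sh}. Finally, Theorem A should be contrasted with \cite{MTr}, where homeomorphisms between two bimodal parameter spaces are constructed that respect periodic critical orbits up to any given period.

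\section{Proof of Theorem A, Part I: Real variables}

Derivatives are denoted by $D$. When two maps $f$ and $g$ are compared, a prime marks the objects attached to $g$.

\subsection{Kneading data and negative Schwarzian derivative}

Let $\psi_i$ be the inverse of $f|L_i$, and $X$ the set of precritical points of $f$. We use the following standard fact \cite{MT}, \cite[\S II.3]{MS}.

\begin{itemize}
\item[(K)] If $f$ and $g$ have the same kneading data, there is an increasing bijection $h:X\to X'$ preserving itineraries. For $x\in X$ and all $i,j$, the numbers $f^j(c_i)-x$ and $g^j(c_i')-h(x)$ have the same sign.
\end{itemize}

A point $x\in X$ reaches its first critical point with non-zero derivative, and is determined by its itinerary up to that time. So it has a continuation for nearby maps. If $f$ and $g$ are perturbed to two maps that again share their kneading data, then the continuations of $x$ and $h(x)$ correspond.

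We also use the {\em minimum principle} \cite[\S II.6]{MS}: on an interval free of critical points of $f^n$, the value of $|Df^n|$ at an interior point exceeds the smaller of its values at the ends.

\begin{claim}{Lemma 3.1.1}
Let $f^n$ be monotone on a compact interval $T$ contained in the interior of $f^n(T)$. Then $f^n$ has a unique fixed point in $T$. It is hyperbolic repelling, and all orbits of $(f^n|T)^{-1}$ converge to it.
\end{claim}

\pf Passing to the second iterate, we may assume $f^n$ increasing. The images of $T$ under the inverse branch decrease to an interval $T_\infty$ with fixed endpoints. By the mean value theorem, $Df^n>1$ at some point of $T$ on each side of $T_\infty$. So $Df^n>1$ on $T_\infty$, which is therefore a point. \QED

Maps close to a corner satisfy the following condition. By (K), it depends only on the kneading data.

\begin{itemize}
\item[(N)] We have $m\ge2$, and the image of each lap contains all the critical points in its interior. The critical points and their preimages under $f$ lie in the core.
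\end{itemize}

Under (N), Lemma 3.1.1 gives a fixed point $\alpha\in(c_1,c_2)$ with multiplier $\rho<-1$, which attracts the whole core under $\psi_1$. The Koenigs--Sternberg linearization therefore extends to a $C^\infty$ diffeomorphism $\ell$ from the core onto an interval, with
\begin{equation}\label{koenigs}
\ell=\rho\,\ell\circ\psi_1,\qquad \ell(\alpha)=0,\qquad D\ell(\alpha)=1 .
\end{equation}
It is analytic when $f$ is. The image of the core under $\ell$ is $\rho\,\ell((c_1,c_2))$.

\subsection{Passage through a saddle-node}

The two lemmas of this subsection are real forms of classical facts about Fatou coordinates \cite{Sz,NPT,La}. We include the proofs, which are short.

A {\em gate} is a $C^2$ map $A:[c,d]\to\R$ with $DA>0$ on $(c,d)$, having a fixed point $\beta\in(c,d)$ such that $D^2A(\beta)>0$ and $A(x)>x$ for $x\ne\beta$.

Let $B$ be $C^2$-close to $A$, and put $\theta_B=dx/(B(x)-x)$. Suppose that $x<B(x)<\dots<B^{N+1}(x)$ all lie within a small distance $\epsilon$ of $\beta$. Then $B^{N+1}(x)-B^N(x)=DB^N(x^*)(B(x)-x)$ for some $x^*\in[x,B(x)]$. The intervals $[B^j(x),B^{j+1}(x)]$ have total length at most $2\epsilon$, and $\log DB$ is Lipschitz near $\beta$. Hence, at $x$,
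\begin{equation}\label{dist}
(B^N)^*\theta_B=e^{O(\epsilon)}\,\theta_B ,
\end{equation}
with a constant independent of $B$ and $N$.

\begin{claim}{Lemma 3.2.1}
A gate has increasing continuous time functions $\Phi_-$ on $[c,\beta)$ and $\Phi_+$ on $(\beta,A(d))$, such that $\Phi_\pm\circ A=\Phi_\pm+1$. On the open intervals they are $C^1$ with positive derivative, and $d\Phi_\pm=e^{O(|x-\beta|)}\theta_A$ near $\beta$. The differences $\Phi_\pm(y)-\Phi_\pm(x)$ depend continuously on $x$, $y$ and the gate.
\end{claim}

\pf By (\ref{dist}), the forms $(A^j)^*\theta_A$ converge locally uniformly, as $j\to+\infty$ on the left of $\beta$ and as $j\to-\infty$ on the right. The error is controlled by $|A^j(x)-\beta|$, uniformly for nearby gates. The limits are positive, continuous and invariant; let $\Phi_\mp$ be their primitives. The constant $\Phi_\pm(A(x))-\Phi_\pm(x)$ equals $1$, since $\int_x^{A(x)}\theta_A\to1$ as $x\to\beta$. The functional equation extends $\Phi_-$ to $c$. \QED

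Integration gives $\Phi_\pm(x)\sim-2/(D^2A(\beta)(x-\beta))$ as $x\to\beta$. In particular
\begin{equation}\label{harm}
A^{-j}(d)-\beta\sim\frac{2}{D^2A(\beta)\,j}\qquad(j\to\infty).
\end{equation}

\begin{claim}{Lemma 3.2.2}
Let $A_i\to A$ in $C^2$, $x_i\to x$ and $y_i\to y$, where $c\le x<y<\beta$. Suppose that
$$x_i<A_i(x_i)<\dots<A_i^{N_i}(x_i)\longrightarrow\xi\in(\beta,d),$$
and that $\zeta\in(\beta,d)$ satisfies $\Phi_+(\zeta)-\Phi_+(\xi)=\Phi_-(y)-\Phi_-(x)$. Then $A_i^{N_i}(y_i)\to\zeta$.
\end{claim}

\pf Clearly $N_i\to\infty$. Choose $l$ with $A^l(x)>y$. Given $\epsilon>0$, choose $j>l+1$ with $A^j(x)>\beta-\epsilon$ and $A^{l+1-j}(\xi)<\beta+\epsilon$. Put $T_i=[A_i^j(x_i),A_i^j(y_i)]$ and $n_i=N_i-2j$.

For large $i$ we have $T_i\subset[A_i^j(x_i),A_i^{j+l}(x_i)]$. So $T_i$ and its first $n_i+1$ images lie within $\epsilon$ of $\beta$. By (\ref{dist}), the integrals of $\theta_{A_i}$ over $T_i$ and over $A_i^{n_i}(T_i)$ agree up to a factor $e^{O(\epsilon)}$. The left end of the second interval tends to $A^{-j}(\xi)$. Hence any limit $\hat\zeta$ of its right end satisfies
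$$\Phi_+(\hat\zeta)-\Phi_+(A^{-j}(\xi))=e^{O(\epsilon)}\big(\Phi_-(y)-\Phi_-(x)\big).$$
Apply $j$ more iterates and let $\epsilon\to0$. \QED

\subsection{Resonant parameters: existence}

Let $(f_\lambda)$ unfold a corner. Choose a square as in the definition, so close to the corner that (N) holds and $Df>1$ at each fixed endpoint. We use this square as the parameter space, and often omit $\lambda$ from the notation.

We have $f(x)>x$ on $(0,c_1]$. Indeed, if $f(x)\le x$, then $Df\le1$ somewhere in $(0,x)$ and $Df>1$ somewhere in $(x,c_1)$, against the minimum principle. Likewise $f(x)<x$ on $[c_m,1)$ if $f(1)=1$. By Dini's theorem, $\psi_0^j(c_1)\to0$ uniformly on the square.

Fix a large $n$, and put
$$A=f^n,\qquad W=\{x\in L_2:\ f(x)\le\psi_0^{n-2}(c_1)\}.$$
If $W$ is not empty, then $W=[c_2,d]$, where $d=\psi_2\psi_0^{n-2}(c_1)\in X$. The map $A$ is increasing on $W$, and $A(d)=v_1$. As $n\to\infty$, $d-c_2\to0$ uniformly. So, by (N), we may assume that
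\begin{equation}\label{dcond}
d\in\operatorname{int}f(L_2),\qquad d<\psi_2(d)<v_1 .
\end{equation}
If $d>c_2$, then $W$ is a lap of $f^n$. By (K), any map with the same kneading data has a corresponding lap $W'=[c_2',d']$, and satisfies (\ref{dcond}). The next lemma applies to such maps as well.

\begin{claim}{Lemma 3.3.1}
If $A(x)\ge x$ on $W$, with equality somewhere, then $A|W$ is a gate.
\end{claim}

\pf Let $\beta\in W$ be fixed by $A$. Then $\beta\ne d$ by (\ref{dcond}). Also $\beta\neq c_2$, because otherwise $DA(c_2)=0$ would give $A(x)<x$ nearby. So $DA(\beta)=1$. If $D^2A(\beta)=0$, negative Schwarzian derivative gives $D^3A(\beta)<0$, and the graph crosses the diagonal. Hence $D^2A(\beta)>0$. Between two fixed points there would be a point with $DA=1$, against the minimum principle. \QED

Let $\Omega_n$ be the open set of parameters for which $W$ is empty or $A(x)>x$ throughout $W$. Let $\Sigma_n$ be its frontier in the square.

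The existence of $x\in W$ with $A(x)<x$ is an open condition, since such an $x$ is less than $d$. It holds on the left side of the square, where $A(c_2)=0$. On the right side $W$ is empty, if $n$ is large. Thus $\Sigma_n$ separates these two sides. It therefore contains a continuum joining the bottom to the top.

On $\Sigma_n$, Lemma 3.3.1 shows that $A|W$ is a gate. Its fixed point $\beta$ is unique, hence continuous on $\Sigma_n$. Moreover
\begin{equation}\label{u2}
0<u_2\le\psi_0^{n-2}(c_1)\quad\text{on }\Sigma_n .
\end{equation}
Define
$$s=\psi_2(\beta),\qquad t=\psi_2(\alpha).$$
Since $f(\beta)\le c_1<\alpha<\beta<d$, we get $\beta<t<s<v_1$ from (\ref{dcond}). So both points lie in the domain of $\Phi_+$.

\begin{claim}{Definition}
A parameter in $\Sigma_n$ is {\em resonant} if some iterate $y=f^k(c_1)$ lies in $(c_2,\beta)$ and satisfies
$$\Phi_-(y)-\Phi_-(c_2)=\Phi_+(s)-\Phi_+(t).$$
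\end{claim}

\begin{claim}{Lemma 3.3.2}
For every large $n$ and every $\epsilon>0$, there is a resonant parameter in $\Sigma_n$ with $0<u_1\le\epsilon$.
\end{claim}

\pf Define $z\in(c_2,\beta)$ by $\Phi_-(z)-\Phi_-(c_2)=\Phi_+(s)-\Phi_+(t)$. By Lemma 3.2.1, $z$ is continuous on $\Sigma_n$. We must solve $f^k(c_1)=z$.

Take $\epsilon$ small. The continuum found above has a subcontinuum $\Gamma$ on which $u_1\le\epsilon$, and on which $u_1$ takes both the value $0$ and positive values. Let $e=f(1)$, which is a fixed endpoint, and let $c_e$ be the critical point nearest to it. Where $u_1=0$, we have $f^j(c_1)=e$ for all $j\ge2$. Where $u_1>0$, the point $f^2(c_1)$ differs from $e$, and its orbit moves away from $e$ until it reaches or passes $c_e$. Since $\Gamma$ is connected, $f^j(c_1)=c_e$ for some $j\ge2$ at some parameter in $\Gamma$.

Now $f(c_e)$ and $e$ lie on opposite sides of $z$. If $e=0$ this follows from $v_1>d$, and if $e=1$ from $v_m<c_1$. So $f^{j+1}(c_1)-z$ changes sign on $\Gamma$, and vanishes somewhere. At that parameter $u_1\neq0$. \QED

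\subsection{Resonant parameters: rigidity}

Fix a resonant parameter $\lambda_*$. Let $(g_\lambda)$ be a family, defined near $\lambda_*$ in the square, such that $g_\lambda$ and $f_\lambda$ always have the same kneading data. Symbols without a parameter refer to $\lambda_*$. Put $A'=g^n$ and $y'=g^k(c_1')$.

\begin{claim}{Lemma 3.4.1}
The map $A'|W'$ is a gate, and its fixed point $\beta'$ satisfies $c_2'<y'<\beta'$.
\end{claim}

\pf By (K), the $A'$-orbit of $c_2'$ stays in $W'$. It therefore increases to a fixed point. Suppose that $A'(x)<x$ for some $x\in W'$. Then the orbit of $c_2'$ is trapped in $[c_2',x]$ for all nearby parameters. But $\lambda_*$ is a limit of parameters in $\Omega_n$, where $c_2$ leaves $W$, and hence $c_2'$ leaves $W'$. So $A'(x)\ge x$ on $W'$, and Lemma 3.3.1 applies.

The orbit of $y'$ also stays in $W'$, so $c_2'<y'\le\beta'$. Choose $l$ with $A^l(c_2)>y$. At nearby parameters in $\Omega_n$, the point $c_2$ needs at most $l$ more iterates of $A$ than $y$ does to leave $W$. By (K), the same is true of $c_2'$ and $y'$. If $y'=\beta'$, however, then $(A')^{l+1}(c_2')<y'$ at all nearby parameters, and $c_2'$ needs at least $l+1$ more. \QED

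We can thus define $s'$, $t'$ and $\Phi_\pm'$ for $g$. Put
$$\delta=\Phi_-(y)-\Phi_-(c_2),\qquad \delta'=\Phi_-'(y')-\Phi_-'(c_2').$$
Let $\chi$ and $\chi'$ be the inverses of the two gates. There are no precritical points in $(c_2,\beta]$ or in $(c_2',\beta']$. So $h$ maps $X\cap(\beta,v_1)$ onto $X'\cap(\beta',v_1')$, and $h\circ\chi=\chi'\circ h$ there.

\begin{claim}{Lemma 3.4.2}
For $x_1,x_2\in X\cap(\beta,v_1)$,
\begin{align*}
\Phi_+(x_2)-\Phi_+(x_1)>\delta\ &\Longrightarrow\ \Phi_+'(h(x_2))-\Phi_+'(h(x_1))\ge\delta',\\
\Phi_+(x_2)-\Phi_+(x_1)<\delta\ &\Longrightarrow\ \Phi_+'(h(x_2))-\Phi_+'(h(x_1))\le\delta'.
\end{align*}
\end{claim}

\pf Applying a power of $\chi$ changes none of these differences. So we may assume $x_1$ and $x_2$ to be as close to $\beta$ as we wish. Choose $\xi,\zeta\in(\beta,d)$ with $\Phi_+(\zeta)-\Phi_+(\xi)=\delta$. In the first case take $x_1<\xi$ and $\zeta<x_2$. In the second take $\xi<x_1$ and $x_2<\zeta$.

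We first find parameters at which the orbit of $c_2$ hits $\xi$. Let $V$ be a small connected neighborhood of $\lambda_*$. On $V$ the map $\hat A(x)=A(\min(x,d))$ is a non-decreasing self-map of $[c_2,1]$, continuous in the parameter, with $\hat A(c_2)>c_2$. At $\lambda_*$ we have $\hat A^N(c_2)<\xi$ for all $N$. At a parameter in $V\cap\Omega_n$ we have $\hat A^N(c_2)=v_1>\xi$ for large $N$. So $\hat A^N(c_2)=\xi$ for some $N$ at some parameter in $V$. Shrinking $V$, we obtain $\lambda_i\to\lambda_*$ and $N_i$ such that the orbit of $c_2$ increases within $W$ and arrives at $\xi$ after $N_i$ iterates of $A$. By Lemma 3.2.2, the $N_i$-th iterate of $y(\lambda_i)=f_{\lambda_i}^k(c_1)$ tends to $\zeta$.

By (K), the orbit of $c_2'$ under $g_{\lambda_i}^n$ also increases within $W'$ for $N_i$ iterates. We have $\chi^{j+1}(d)<\xi<\chi^{j-1}(d)$ for some large $j$. So, along a subsequence, the $N_i$-th iterate of $c_2'$ tends to a point
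$$\xi'\in[(\chi')^{j+1}(d'),(\chi')^{j-1}(d')].$$
As $j$ is large, there is $\zeta'\in(\beta',d')$ with $\Phi_+'(\zeta')-\Phi_+'(\xi')=\delta'$. By Lemmas 3.4.1 and 3.2.2, the $N_i$-th iterate of $y'(\lambda_i)$ tends to $\zeta'$.

Finally, apply (K) at $\lambda_i$ to the continuations of $x_1$ and $x_2$, and pass to the limit. In the first case $h(x_1)\le\xi'$ and $\zeta'\le h(x_2)$. In the second case both inequalities are reversed. \QED

\begin{claim}{Theorem 3.4.3}
At $\lambda_*$, the restriction of $h$ to the precritical points in the core extends to a $C^\infty$ diffeomorphism between the cores. If $f$ and $g$ are analytic, it is an analytic conjugacy on the cores, and extends to an analytic diffeomorphism $[v_2,v_1]\to[v_2',v_1']$.
\end{claim}

\pf Fix $x\in X\cap(v_2,v_1)$, and consider the precritical points
$$s_j=\psi_2\chi^j(d)\to s,\qquad t_i=\psi_2\psi_1^i(x)\to t.$$
Their images under $h$ are given by the same formulas for $g$, starting from $d'$ and $h(x)$. Put
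\begin{align*}
\sigma_j&=\Phi_+(s_j)-\Phi_+(s),&\tau_i&=\Phi_+(t_i)-\Phi_+(t),\\
\sigma_j'&=\Phi_+'(h(s_j))-\Phi_+'(s'),&\tau_i'&=\Phi_+'(h(t_i))-\Phi_+'(t').
\end{align*}
The function $\Phi_+\circ\psi_2$ has positive derivative at $\beta$ and at $\alpha$, and likewise for $g$. So (\ref{harm}) and (\ref{koenigs}) give
\begin{equation}\label{asym}
\sigma_j\sim\frac Pj,\quad \sigma_j'\sim\frac{P'}j,\quad
\tau_i\sim Q\rho^{-i}\ell(x),\quad \tau_i'\sim Q'(\rho')^{-i}\ell'(h(x)),
\end{equation}
with positive constants $P,P',Q,Q'$ independent of $x$. Here $\ell(x)\neq0$, since $\alpha\notin X$. We restrict $i$ to the parity for which $\tau_i>0$.

Resonance says that $\Phi_+(s_j)-\Phi_+(t_i)=\delta+\sigma_j-\tau_i$. With $\eta=\delta'-\Phi_+'(s')+\Phi_+'(t')$, Lemma 3.4.2 becomes
$$\sigma_j>\tau_i\ \Longrightarrow\ \sigma_j'-\tau_i'\ge\eta,\qquad\quad
\sigma_j<\tau_i\ \Longrightarrow\ \sigma_j'-\tau_i'\le\eta .$$
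Each hypothesis can be met with $i$ and $j$ both arbitrarily large. Hence $\eta=0$.

For large $i$, choose $j$ with $\sigma_{j+1}<\tau_i<\sigma_{j-1}$. Then $\sigma_{j+1}'\le\tau_i'\le\sigma_{j-1}'$, and $j\to\infty$ with $i$. It follows that $\tau_i'/\tau_i\to P'/P$. By (\ref{asym}), this is possible only if $\rho'=\rho$ and
$$\ell'(h(x))=\kappa\,\ell(x),\qquad\text{where }\kappa=\frac{P'Q}{PQ'} .$$
So $h$ agrees with $(\ell')^{-1}\circ(\kappa\ell)$ at all precritical points of the core, and in particular at $c_1$ and $c_2$. By the remark after (\ref{koenigs}), this map is a diffeomorphism from one core onto the other. We call it $h$ as well.

Now let $f$ and $g$ be analytic. For each $i$, the interior points of $L_i$ that lie in the core and map into the core form an interval. By (N), it contains $\psi_i(\alpha)$, which is a limit of precritical points. The identity $h\circ f=g\circ h$ holds at these points, hence on the whole interval. This proves the conjugacy.

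In particular the identity holds on both sides of $c_1$. In an analytic coordinate $w$ at $c_1$ for which $f=v_1-w^2$, the function $g\circ h$ is then even, with a non-degenerate critical point at $0$. So $h$ extends analytically to $v_1$ with non-zero derivative. The same argument applies at $v_2$. \QED

\subsection{Proof of Theorem B and Corollary D}

\noindent{\sl Proof of Theorem B: }
Statement 1 follows from Lemma 3.3.2, (\ref{u2}) and Theorem 3.4.3, applied to $g_{H(\lambda)}$ on smaller and smaller squares.

For statement 2, note that $f_{\lambda_0}$ and $g_{H(\lambda_0)}$ both satisfy (N). Near $(\lambda_0,H(\lambda_0))$, the fixed points, their multipliers and the linearizations therefore depend analytically on $(\lambda,\mu)$. Put $\kappa=\ell'(c_1')/\ell(c_1)$. Let $Z$ be the set of pairs in $\Lambda\times M$, within a small closed ball about this point, such that $\rho'=\rho$, $\ell'(c_2')=\kappa\ell(c_2)$, and
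$$\ell'\circ\psi_i'\circ(\ell')^{-1}(\kappa w)=\kappa\,\ell\circ\psi_i\circ\ell^{-1}(w)\qquad(0\le i\le m)$$
as germs at $w=0$. Comparing Taylor coefficients, we see that these are analytic equations in $(\lambda,\mu)$. By the Noetherian property of analytic functions on a compact ball, finitely many of them suffice. So $Z$ is compact and semianalytic.

For a pair in $Z$, the map $(\ell')^{-1}\circ(\kappa\ell)$ is an analytic conjugacy on the cores, as in the proof of Theorem 3.4.3. By that theorem, $Z$ contains $(\lambda,H(\lambda))$ for every resonant $\lambda$ in a small enough square.

We use the basic properties of subanalytic sets \cite{BM}. The projection $Y$ of $Z$ to $\R^2$ is subanalytic. Suppose that $\dim Y\le1$. Then $Y^*=(u_1,u_2)(Y)\cap\{u_1>0\}$ is a bounded subanalytic set of dimension at most one, so $\overline{Y^*}\setminus Y^*$ is finite. Now fix a large $n$ and let $\epsilon\to0$ in Lemma 3.3.2. Since $\Sigma_n$ is compact, (\ref{u2}) yields a point $(0,u_2)$ of $\overline{Y^*}\setminus Y^*$ with $u_2>0$. These points tend to the origin as $n\to\infty$, so there are infinitely many of them. This contradiction shows that $Y$ has interior.

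By Sard's theorem, the projection to $\R^2$ is a submersion at some point of some analytic stratum of $Z$. A local analytic section gives $\widehat H$. \QED

\noindent{\sl Proof of Corollary D: }
Restrict to a small compact neighborhood $\Lambda_1$ of $\lambda_0$, on which (N) holds. For $1\le j\le2\nu+1$, the branch $\psi_2\psi_1^j$ maps the closed core into the core. By Lemma 3.1.1 it has a unique fixed point $x_j(\lambda)$. This is a repelling point of period $j+1$, and a limit of the precritical points $(\psi_2\psi_1^j)^i(c_1)$. Let $E(\lambda)\in\R^{2\nu+1}$ list the logarithms of the absolute values of the multipliers. The function $E$ is smooth.

For small $\epsilon\in\R^{2\nu+1}$, put $g_\lambda=f_\lambda\circ\phi_\lambda$, where
$$\phi_\lambda(x)=x+\sum_j(e^{\epsilon_j}-1)\,\varphi_j(x)\,(x-x_j(\lambda)).$$
Here $\varphi_j$ is a bump function, equal to $1$ near all the positions of $x_j(\lambda)$. It vanishes near the other points of these cycles, the critical points and the endpoints. Then $g_\lambda\in\cS$, and it has the same cycles, with $E$ replaced by $E+\epsilon$.

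Suppose there is a matching $H$, and take $\lambda$ and $h$ from Theorem B-1. The diffeomorphism $h$ intertwines the branches $\psi_2\psi_1^j$ of the two maps on precritical points. Hence it preserves the multipliers at the $x_j$, and $\epsilon=E(\lambda)-E(H(\lambda))$. The set of differences $E(\lambda)-E(\mu)$ is a smooth image of a subset of $\R^{2\nu}$, and has measure zero. So for almost every $\epsilon$ there is no matching. \QED

\subsection{The tips are corners}

Let $F=F_{a,b}$ with $b>1$. It has negative Schwarzian derivative \cite[Lemma 3.6.1]{EKT}. Let $C<K$ be its critical points in $(0,1)$. The rotation interval of $F$ is $[\operatorname{rot}F^-,\operatorname{rot}F^+]$, where $F^-\le F\le F^+$ are the monotone bounds of $F$ \cite[Theorem 3.2.1]{EKT}. Modulo $1$, the map $F^+$ is constant on an interval $[C,C^+]$ and $F^-$ on an interval $[K^-,K]$, and both equal $F$ elsewhere. Here $K^-<C<K<C^+$, and these four points do not depend on $a$. The sides of $R_{p/q}$ are
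$$a_-(b)=\min\{a:\operatorname{rot}F^-\ge p/q\},\qquad a_+(b)=\max\{a:\operatorname{rot}F^+\le p/q\}.$$

A {\em $p/q$-cycle} is an increasing sequence $O=(x_i)_{i\in\Z}$ such that $x_{i+q}=x_i+1$, $F(x_i)=x_{i+p}$ and $x_{-1}<C<K<x_0$. Its multiplier is $m_O=DF^q(x_0)$. The following is essentially in \cite{Bo,MaT,EKT}.

\begin{claim}{Lemma 3.6.1}
There is at most one $p/q$-cycle with $m_O\ge1$. The map $F$ belongs to $R_{p/q}$ if and only if this cycle exists and satisfies $x_{-1}\le K^-$ and $C^+\le x_0$. The cycle depends continuously on $F\in R_{p/q}\cap\{b>1\}$.
\end{claim}

\pf In any $p/q$-cycle, $x_i$ lies in the lap $[K,C+1]+\lfloor i/q\rfloor$. So $F^q$ has no critical point between the points $x_0$ of two such cycles. Uniqueness follows from the minimum principle and the mean value theorem.

If the two inequalities hold, then $O$ is invariant under both $F^+$ and $F^-$, and $F\in R_{p/q}$. Conversely, let $F\in R_{p/q}$. Then $(F^+)^q-p$ has a fixed point that is not attracting from both sides. Its orbit avoids $[C,C^+)+\Z$, and gives a $p/q$-cycle with $m_O\ge1$. In the same way $F^-$ gives one that avoids $(K^-,K]+\Z$. By uniqueness the two cycles coincide.

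A limit of such cycles is again one: it avoids the critical points because $m_O\geq 1$, and its points are distinct because $p$ and $q$ are coprime. This gives continuity. \QED

Since $F^-\le F\le F^+$, each gap $[x_{i-1},x_i]$ maps onto $[x_{i+p-1},x_{i+p}]$. We take the return map to be
$$\cF=F^q-p\quad\text{on}\quad J=[x_{p-1},x_p].$$
The map $F^{q-1}$ is a diffeomorphism from $J$ onto $[x_{-1},x_0]+p$. So $\cF|J\in\cS$ is bimodal, with critical values $v_1=F(C)$ and $v_2=F(K)$. Moreover $u_1=0$ if and only if $x_0=C^+$, and $u_2=0$ if and only if $x_{-1}=K^-$.

\begin{claim}{Lemma 3.6.2}
The return maps of $R_{p/q}$ unfold a corner at the tip.
\end{claim}

\pf Suppose that $F\in R_{p/q}$ has $m_O=1$. Then either $D^2\cF(x_0)\ne0$ or $D^3\cF(x_0)<0$. So $\cF(x)<x$ just to the right of $x_0$, or $\cF(x)>x$ just to the left. In the first case $(F^+)^q(x)-p<x$ for some $x$, because $F^+=F$ just to the right of each $x_i$. This inequality persists when $a$ increases slightly, so $a<a_+(b)$. In the second case we find $a>a_-(b)$ in the same way. Neither is possible at the tip. Thus $m_O>1$ at the tip and near it.

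When $m_O>1$, the cycle persists, and it moves strictly to the left as $a$ increases. By Lemma 3.6.1, $u_1=0$ exactly when $a=a_+(b)$, and $u_2=0$ exactly when $a=a_-(b)$. In particular both vanish at the tip.

The region $R_{p/q}\cap\{b\ge b_*-\epsilon\}$ is a topological triangle. Adding the midpoint of its base as a fourth vertex makes it a square with the required properties. \QED

\section{Proof of Theorem A, Part II: Complex variables}

\subsection{Extending the conjugacy}

General theorems extend local analytic conjugacies to correspondences \cite{In2}. We need a single-valued extension, which we obtain from the reality of the critical points.

\begin{claim}{Lemma 4.1.1}
Let $F$ be either a real polynomial with only real critical points, or a map $F_{a,b}$ with $b>1$. Suppose that $\cF=F^q-p$ restricts on an interval $J$ to a map in $\cS$ satisfying (N), and that $F^{q-1}$ has no critical point in $J$. Let $h$ be real analytic on $[v_2,v_1]$, with $h\circ\cF=\cG\circ h$ on $[c_1,c_2]$ for some entire function $\cG$. Then $h$ extends to an entire function.
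\end{claim}

\pf All critical points of $F$ are real, and $F$ has no finite asymptotic value. For $F_{a,b}$, the second assertion holds because the set of such values is invariant under translation by $1$, and is finite by the Denjoy--Carleman--Ahlfors theorem. So inverse branches of iterates of $F$ extend to the upper and lower half-planes.

It follows that $\psi_1$ extends to a holomorphic self-map of the slit plane
$$U_0=(\C\setminus\R)\cup(v_2,v_1).$$
By the Schwarz lemma, its iterates converge locally uniformly to $\alpha$. The formula $h=\cG^j\circ h\circ\psi_1^j$ therefore extends $h$ to $U_0$.

We claim that the restriction of $h$ to the upper half-plane continues analytically across every real point $y$. For $y\in[v_2,v_1]$ this is the hypothesis. Let $y>v_1$; the case $y<v_2$ is the same. On the upper half-plane write $\psi_1=\vartheta\circ\phi$, where $\phi$ is an inverse branch of $F-p$, and $\vartheta$ is an inverse branch of $F^{q-1}$ on a half-plane.

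The branch $\phi$ takes $v_1$ to a simple critical point of $F$. Just to the right of $v_1$, its boundary values are not real. Continue $\phi$ along $(v_1,\infty)$. The resulting curve cannot reach infinity in finite time, since there is no asymptotic value. Nor can it return to the real axis. If it did, it would bound, together with a real segment, a bounded domain on whose boundary $\operatorname{Im}F=0$, and $F$ would be constant. In particular the curve meets no critical point.

So $\phi$ continues across $y$ with a non-real value. Hence so does $\psi_1$, and $h=\cG\circ h\circ\psi_1$ continues across $y$. This proves the claim.

The boundary values of $h$ form an analytic function on $\R$, which is real on $(v_2,v_1)$ and hence everywhere. By reflection, $h$ is entire. \QED

\subsection{Proof of Theorem A}

Let $f_\lambda$ and $g_\lambda$ be the return maps of $\lambda$ and $H(\lambda)$. The second is bimodal, so $H(\lambda)$ has $b>1$. By Lemma 3.6.1, both families are continuous.

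By Lemmas 3.6.2 and 3.3.2 there is a resonant parameter $\lambda_*$, with $u_1$ so small that $f^n(c_1)>c_2$. We also have $f^n(c_2)>c_2$. Both inequalities persist near $\lambda_*$. There, $g_\lambda^n(c_2')>c_2'$ if the kneading data agree directly, and $g_\lambda^n(c_2')<c_1'$ if they agree after reflection. By continuity, only one of the alternatives occurs near $\lambda_*$. In the second case we compose $H$ with $(a,b)\mapsto(-a,b)$. This reflects the return maps and changes the sign of $p'/q'$. So we may assume that the kneading data agree directly.

Let $F=F_{a,b}$ and $G=F_{a',b'}$ be the maps at $\lambda_*$ and $H(\lambda_*)$. Put $\cF=F^q-p$ and $\cG=G^{q'}-p'$. Theorem 3.4.3 gives an analytic conjugacy $h$ between their closed cores. By Lemma 4.1.1, both $h$ and $h^{-1}$ are entire. So $h$ is affine, increasing on $\R$, and
$$h\circ\cF=\cG\circ h\quad\text{on }\C.$$

It remains to recover $F$ from $\cF$. Call a critical point of $\cF$ in $\C$ {\em solitary} if no other critical point has the same image.

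\begin{claim}{Lemma 4.2.1}
The solitary critical points of $\cF$ are the critical points of $F$. The same holds for $\cG$ and $G$.
\end{claim}

\pf For both return maps, the orbit of each critical value visits $L_0$ and $L_2$. So the critical values are interior to $J$. This is all we use, and we argue for $F$.

A point $z$ is critical for $\cF$ if and only if $F^j(z)$ is critical for $F$ for some $0\le j<q$. Suppose first that $j\ge1$. The map $F$ takes every value infinitely often, by Picard's theorem, since its set of exceptional values is invariant under translation by $1$. Any other solution of $F(z')=F(z)$ is a critical point of $\cF$ with the same image. So $z$ is not solitary.

Now let $c$ be critical for $F$, and suppose that $\cF(z)=\cF(c)$, where $\hat c=F^j(z)$ is critical for $F$ and $0\le j<q$. Then $F^{q-j}(\hat c)=F^q(c)$. The left side is interior to a gap $[x_{i-1},x_i]$ with $i\equiv-jp\pmod q$. The right side is interior to a gap with $i\equiv0$. Hence $j=0$ and $z=\hat c$. Since $F^{q-1}$ is injective on $\operatorname{int}J+\Z$, we get $F(z)=F(c)$. But $F(C)$ and $F(K)$ are distinct interior points of $J$, so they do not differ by an integer. Thus $F$ is injective on its critical set, and $z=c$. \QED

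Therefore $h$ maps the critical set of $F$ onto that of $G$. The critical set of $F_{a,b}$ is $\{\frac12\pm\gamma\}+\Z$, where $\cos2\pi\gamma=1/b$ and $0<\gamma<\frac14$. Its gaps are alternately of length $2\gamma<\frac12$ and $1-2\gamma$. An increasing affine map between two such sets must be an integer translation, and forces $b'=b$.

Finally, $h$ sends $v_1=F(C)$ to $v_1'=G(C)$. So $a'-a$ is an integer, and so is $p'/q'-p/q$. \QED

\subsection{Proof of Corollary C}

Theorem B-1, in the form of Theorem 3.4.3, gives polynomials $f$ and $g$ from the two families and an analytic conjugacy $h$ between their closed cores. All critical points of $f$ are real. By Lemma 4.1.1 with $q=1$ and $p=0$, the map $h$ is entire, and $h\circ f=g\circ h$ on $\C$.

Let $K_g$ be the filled Julia set of $g$. The closed set $h^{-1}(K_g)$ is completely invariant under $f$. If it contains a point $z$ near infinity, then it contains the equipotential of $f$ through $z$, because the points $z'$ with $f^j(z')=f^j(z)$ for some $j$ are dense on that curve. So if $h^{-1}(K_g)$ were unbounded, $h$ would be uniformly bounded on arbitrarily large equipotentials, and hence constant.

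Thus $h^{-1}(K_g)$ is bounded, and $h$ is a polynomial by Picard's theorem. Comparing degrees in $h\circ f=g\circ h$ gives $\Delta=m+1$. \QED

\section{Concluding remarks}

The proof locates the obstruction to self-similarity. It lies along curves of saddle-nodes that attract both critical points, and it can be seen only through arbitrarily long itineraries. This explains why it does not affect piecewise affine models, or comparisons made up to a fixed period.

Our results concern bifurcation diagrams labelled by kneading data. Also, the map $\widehat H$ of Theorem B need not equal $H$, which can be altered inside hyperbolic components. The following questions are not answered by our arguments.

\medskip\noindent{\bf Questions:}
\begin{itemize}
\item If the labels are forgotten, can a homeomorphism $R_{p/q}\to R_{p'/q'}$ carry one bifurcation set onto the other when $p'/q'\not\equiv\pm p/q\pmod 1$?
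\item Does an analogue of Theorem B hold for dissipative maps of the annulus, where the locking regions persist but there are no critical points?
\end{itemize}

\end{document}
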